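\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{numbering}[theorem]{}

\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\overline{\mathcal H}}
\newcommand{\bC}{\overline C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sG}{\mathsf G}
\newcommand{\sg}{\mathsf g}
\newcommand{\ZZ}{\mathbb Z}
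\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dpl}{\mathsf d}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Jordan decompositions and freeness of cocenters]{Cocenters of reductive $p$-adic groups: the range of the Jordan decomposition, and freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bH$ be the cocenter of the Hecke algebra over $\ZZ[\frac1p]$ of a connected reductive $p$-adic group $G$. For large $p$ and $r>0$, He and Kim found a Jordan decomposition of the rigid part of the depth $r$ cocenter, and deduced that this part is free. We prove the decomposition for the whole depth $r$ cocenter and every $r\ge0$, assuming only that the tori of $G$ are tamely ramified. If one torus is wildly ramified, their decomposition fails for all large $r$. We also prove that $\bH$ is free for every $G$, with no condition on $p$ or on the local field.
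\end{abstract}

\maketitle

\section*{\bf Introduction}

\subsection{} Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$. Let $\cH$ be its Hecke algebra over $\Lambda=\ZZ[\frac1p]$, and $\bH=\cH/[\cH,\cH]$ its cocenter. Linear forms on $\bH$ are invariant distributions. Over $\CC$, the cocenter is in duality with the representations of $G$ \cite{BDK,Kaz}. Over an algebraically closed field of characteristic $\ell\ne p$, the kernel of the trace map was recently determined by He \cite{He3}.

This paper concerns the $\Lambda$-module $\bH$ itself. It is filtered by the images $\bH_{r^+}$ of
\[
\cH_{r^+}=\sum_{x\in\cB(G)}C_c(G/G_{x,r^+}),\qquad r\ge0,
\]
where $G_{x,r^+}$ is the Moy--Prasad subgroup attached to a point of the building.

\subsection{} The rigid part $\bH^\rig_{r^+}$ consists of the classes in $\bH_{r^+}$ supported on elements that are compact modulo the center. For $r>0$, He and Kim \cite[Theorem A]{HK} decomposed it according to the truncations $\g_{\le r}$ of good products in the sense of Adler and Spice \cite{AS}. Each summand is free, with a basis indexed by the unipotent classes of the centralizer of $\g_{\le r}$.

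They assume Hypotheses (A)--(D) of \cite{AS}, the hypotheses of DeBacker \cite{De1,De2} on $\mathfrak{sl}_2$-triples and exponential maps, and five further ones. DeBacker's hypotheses are usually secured by taking at least $p>3(h-1)$, where $h$ is the Coxeter number. We keep only their Hypothesis 3:
\[
\text{every torus of $G$ splits over a tamely ramified extension of $F$.}\tag{T}
\]
This holds when $G$ splits over a tame extension and $p$ does not divide the order of the Weyl group. For $E_8$ it says $p>7$, whereas $3(h-1)=87$. It also holds for the unit group of any central division algebra of degree prime to $p$.

\subsection{} In place of truncated good products we use \emph{$r$-reduced} elements (Definition \ref{def:red}). These are the semisimple $\g$ for which every relation $\alpha(\g)=1$ or $w(\g)=\g$ that holds modulo depth $r^+$ holds exactly. Here $\alpha$ is a root and $w$ lies in the Weyl group. Let $H$ be the identity component of $C_G(\g)$, let $H_{r^+}=\bigcup_xH_{x,r^+}$, and let $\cU_H$ be the set of unipotent elements of $H$. Put
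\[
X_\g={}^G(\g H_{r^+}),\qquad Y_\g={}^G(\g\,\cU_H).
\]
Choose a set $\cS_r$ of $r$-reduced elements, one for each of the sets $X_\g$, and put $Y_r=\bigcup_{\g\in\cS_r}Y_\g$. As in \cite{HK}, $\bH^{C_G(\g),\flat}_{r^+}$ is the span, in the cocenter of $C_G(\g)$, of the functions $\one_{hH_{x,r^+}}$ with $x\in\cB(H)$ and $h\in H_{x,r}\cap H_{r^+}$.

\subsection{} Our results are as follows.

\begin{theoremA}[Theorem \ref{thm:JD} \& Proposition \ref{prop:wild}]\label{A}
Assume {\rm(T)} and let $r\ge0$. Then $G=\bigsqcup_{\g\in\cS_r}X_\g$ and
\[
\bH_{r^+}\cong\bigoplus_{\g\in\cS_r}\bH^{C_G(\g),\flat}_{r^+}.
\]
This module has a basis of functions $\one_{\g uG_{x,r^+}}$, one for each $\g\in\cS_r$ and each unipotent class $[u]$ of $C_G(\g)$. Restriction to $Y_r$ maps it isomorphically onto the $G$-coinvariants of $C_c^\infty(Y_r,\Lambda)$.

Conversely, if {\rm(T)} fails and $r$ is large, then $\bH^\rig_{r^+}$ is not contained in the span of the functions supported on sets $X_\g$ with $\g$ in a tame maximal torus.
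\end{theoremA}

The summands with $\g$ compact modulo the center give the decomposition of \cite{HK}. Good products lie in tame maximal tori by definition. So (T) is exactly the condition under which that decomposition holds at all depths.

\begin{theoremA}[Theorem \ref{thm:dist}]\label{B}
Assume {\rm(T)} and let $r\ge0$. Every invariant distribution on $G$, with values in any $\Lambda$-module, agrees on $\cH_{r^+}$ with a unique invariant distribution supported on $Y_r$. Over $\CC$, the latter is a unique locally finite combination of the orbital integrals $O_{\g u}$.
\end{theoremA}

\begin{theoremA}[Theorem \ref{thm:free}]\label{C}
For every $F$ and every $G$, the $\Lambda$-module $\bH$ is free, and each $\bH_{r^+}$ is a free direct summand.
\end{theoremA}

In characteristic zero, the absence of torsion in Theorem \ref{C} is essentially due to Vign\'eras \cite{Vi}. It is also asserted in \cite[\S2]{CH}, as the injectivity of $\bH\to\bH\otimes\CC$, by appeal to flatness. Flatness only identifies the kernel with the torsion submodule, so we give a proof. When (T) fails we do not obtain an explicit basis.

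\subsection{} After the preliminaries in \S\ref{sec:pre}, we construct reduced elements in \S\ref{sec:ss}. In \S\ref{sec:desc} we find generators of $\bH_{r^+}$. The plan there is that of \cite{HK}: descent by displacement as in \cite{BM,De2}, descent by depth as in \cite{Wa,De2}, and passage to centralizers. Our passage to centralizers also covers non-rigid elements, where it plays the role of the induction map of \cite{He2}.

The restrictions on $p$ are removed in two steps. First, we replace $\mathfrak{sl}_2$-triples by associated cocharacters in a graded Lie algebra, whose period may be divisible by $p$. Second, in \S\ref{sec:JD} we avoid DeBacker's parametrization of nilpotent orbits. We show that the nilpotent part of the cocenter at depth $r$ maps onto that at depth $r+1$. The two modules are finitely generated and isomorphic by dilation, so the map is bijective. Letting the depth tend to infinity identifies both with the coinvariants of the nilpotent cone.

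Theorem \ref{C} is proved in \S\ref{sec:free}, using close local fields \cite{Kaz2,Ga} and the depth projector of \cite{BKV}. Wild tori and examples are treated in \S\ref{sec:ex}.

\subsection*{\bf Notation and Conventions}
We write $\cO,\varpi,k$ for the ring of integers, a uniformizer and the residue field of $F$. The valuation $\nu$ of $\overline F$ satisfies $\nu(\varpi)=1$. An $F$-group and its group of $F$-points are denoted by the same letter. A reductive group is \emph{tame} if it splits over a tamely ramified extension. For semisimple $\g$, the identity component of $C_G(\g)$ is $G^\g$. The nilpotent set of $\fg=\Lie G$ is $\cN$, and ${}^GX$ is the union of the conjugates of $X$. The dimension of an orbit is that of the geometric orbit.

Haar measures give open pro-$p$ subgroups volumes in $p^\ZZ$; we use them to identify functions with measures. If a group $A$ acts on a totally disconnected locally compact space $X$, then $\bC_A(X)$ denotes the $A$-coinvariants of $C_c^\infty(X,\Lambda)$. Throughout, $r\ge0$ is a real number.

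\section{\bf Preliminaries}\label{sec:pre}

\subsection{Moy--Prasad filtrations}

\begin{numbering}\label{MP}
Let $\cB(G)$ be the extended building, with an invariant metric. We use the filtrations $G_{x,t}$ and $\fg_{x,t}$ of \cite{MP}, normalized by $\nu$. Put
\[
G_{t^+}=\bigcup_xG_{x,t^+},\qquad G^\flat_{x,t}=G_{x,t}\cap G_{t^+}.
\]
For $g\in G_{x,0}$ let $d(x,g)=\sup\{t\mid g\in G_{x,t}\}$, and let $d(g)=\sup_xd(x,g)$. The same notation applies to $\fg$. The following facts are standard \cite{AD,BKV,KP}; the first two also hold for $\fg$.
\begin{enumerate}
\item[(a)] For $y$ near $x$ we have $G_{x,t^+}\subset G_{y,t^+}\subset G_{y,t}\subset G_{x,t}$. The set $G^\flat_{x,t}$ is the union of these groups $G_{y,t^+}$. In particular it is a union of $G_{x,t^+}$-cosets.
\item[(b)] $G_{t^+}$ is open and closed.
\item[(c)] $G_{y,t^+}\subset G_{x,t^+}G_{z,t^+}$ for $y\in[x,z]$.
\item[(d)] An element of $G_{0^+}$ that fixes $x$ lies in $G_{x,0}$.
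\end{enumerate}
\end{numbering}

\begin{numbering}\label{cells}
Cut each apartment by the hyperplanes $\psi=0$ and $\psi=r$, for all affine roots $\psi$. The resulting \emph{cells} form finitely many $G$-orbits, and their closures are compact modulo central translations. If $x$ lies in the closure of the cell of $y$, the inclusions in (a) hold for $t=r$.

The groups $G_{x,t}$, $G_{x,t^+}$ and their Lie analogues are determined by the signs of $\psi(x)-t$, for $\psi$ in a locally finite family of rational affine functions. So any data $x,t_1,\dots,t_n$ can be replaced by nearby rational data without changing these groups, the facet of $x$, or the rational linear relations that the $t_i$ satisfy.
\end{numbering}

\begin{numbering}\label{tame}
Suppose that $G$ is tame. Buildings and filtrations are then compatible with tame Galois descent (in positive depth, for the group). For $t>0$ there are the Moy--Prasad isomorphisms $G_{x,t}/G_{x,t^+}\cong\fg_{x,t}/\fg_{x,t^+}$. If a connected reductive subgroup $H$ contains a tame maximal torus of $G$, then $\cB(H)\subset\cB(G)$ and $H_{x,t}=H\cap G_{x,t}$ for $t>0$. See \cite{AS,KP}.

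For a torus $T$ and $t>0$, let $T(\overline F)_t$ consist of the $a$ with $\nu(\chi(a)-1)\ge t$ for all characters $\chi$. If $T$ is tame, then $T_t=T\cap T(\overline F)_t$. The sets $\cA(T)=\cB(T)$, for tame maximal tori $T$, cover $\cB(G)$.

Let $x$ be rational. Put $E=F(\pi)$ with $\pi^m=\varpi$, where $m$ is sufficiently divisible, possibly by $p$. Then $G$ splits over an unramified extension of $E$, and $x$ is hyperspecial over $E$. It thus defines a reductive $\cO_E$-model $\cG$, and
\begin{equation}\label{eq:E}
G_{x,t}=G\cap G(E)_{x,t}\quad(t>0),\qquad \fg(E)_{x,t}=\bigoplus_{j=0}^{m-1}\pi^{-j}\fg_{x,t+j/m}.
\end{equation}
Indeed, tame descent reduces these formulas to split groups, where they are read off from a Chevalley basis. The groups $G(E)_{x,t}$ are congruence subgroups of $\cG(\cO_E)$. Using a faithful representation of $\cG$, and \ref{cells} for irrational points, we get
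\begin{equation}\label{eq:eig}
g\in G_{x,t},\ t>0\quad\Longrightarrow\quad g_s\in T(\overline F)_t
\end{equation}
for any maximal torus $T$ of $G_{\overline F}$ containing the semisimple part $g_s$.
\end{numbering}

\subsection{Cocenters}\label{sub:coc}
One has $\bH=\bC_G(G)$ \cite[\S1]{He1}. If $X\subset G$ is open, closed and invariant, multiplication by $\one_X$ projects $\bH$ onto the summand $\bC_G(X)$. A partition of $G$ into such sets gives a direct sum decomposition of $\bH$.

We have $G_{x,r^+}\subset G_{y,r'^+}$ for $(y,r')$ near $(x,r)$, and $G$ acts cocompactly on $\cB(G)$. Hence $\cH_{r^+}=\cH_{r'^+}$ for $r'$ slightly larger than $r$.

Let $\ve_K$ be the Haar probability measure of a compact group $K$. Put
\[
\ve_x=\ve_{G_{x,r^+}},\qquad \ve_{g,x}=\ve^G_{g,x}=\delta_g*\ve_x .
\]
The $\ve_{g,x}$ span $\cH_{r^+}$, which is a two-sided ideal. Likewise $\ve_{X,x}$ is the uniform probability measure on $X+\fg_{x,r^+}$. We write $\Av_K$ for the average over conjugation by $K$.

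We will keep track of positivity. On the nonnegative elements of $\cH$, let $\approx$ be the equivalence relation generated by $f_0+f_1\approx f_0+{}^gf_1$, with $f_0,f_1\ge0$ and $g\in G$. Define $\approx$ on $\fg$ in the same way. If $f\approx f'$, then $f$ and $f'$ have the same class in the coinvariants, and their supports meet the same orbits. We say that $f$ \emph{reduces to} a family of measures if it is equivalent to a finite combination of them with positive coefficients in $\Lambda$.

For an open pro-$p$ subgroup $K$ and $f,f'\ge0$ we have
\begin{equation}\label{eq:rot}
\Av_Kf\approx f,\qquad f*f'\approx f'*f.
\end{equation}
For the second relation we may assume that $f'$ is $K$-biinvariant and $f=\ve_K*\delta_g*\ve_K$. The two sides are then $\Av_K(\delta_g*f')$ and $\Av_K(f'*\delta_g)$.

\section{\bf Semisimple Elements and Decomposition of $G$}\label{sec:ss}

\subsection{Hypotheses}
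Recall that $p$ is \emph{very good} if it is good and does not divide $n+1$ for any factor of type $A_n$. Such a prime does not divide the determinant of the Cartan matrix. Besides (T), we use a weaker condition.

\smallskip
\noindent{\bf Hypothesis (V).} The group $G$ is tame and $p$ is very good for it. Writing $G^{\rm ad}=\prod\Res_{F_i/F}G_i$ with $G_i$ absolutely simple, the Galois group of $F_i$ acts on the Dynkin diagram of $G_i$ through a group of order prime to $p$.

\begin{lemma}\label{lem:TV}
If $G$ satisfies {\rm(T)}, then every connected reductive subgroup of $G$ satisfies {\rm(T)} and {\rm(V)}.
\end{lemma}

\begin{proof}
Condition (T) passes to subgroups and to the factors $G_i$. By Fintzen \cite[Theorem 2.4]{Fi}, if an absolutely simple group satisfies (T), then either $p$ does not divide the order of its Weyl group, or it is an inner form of type $A_n$ with $p\nmid n+1$, of type $D_p$ with $p\ge5$, or of type $E_6$ with $p=5$. Each case satisfies (V).
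\end{proof}

\begin{numbering}\label{nil}
We use the following facts about semisimple groups in characteristic zero or very good characteristic. In the first two the field is algebraically closed \cite{Ja,Pr}. The third is in \cite{Mc,Rao}. We write $\fg(i)$ for the weight spaces of a cocharacter.
\begin{enumerate}
\item[(N1)] There are finitely many nilpotent orbits, and they are stable under nonzero scalars. Centralizers are smooth, so the orbit of $e$ has tangent space $[e,\fg]$.
\item[(N2)] The cocharacters \emph{associated} with a nilpotent $e\ne0$ form one orbit under the unipotent radical of its centralizer. They are permuted by the automorphisms preserving the line through $e$. Each satisfies $e\in\fg(2)$, $\ker\ad e\subset\fg(\ge0)$ and $\fg(\ge1)\subset[e,\fg]$.
\item[(N3)] Over $F$, each nilpotent element has an associated cocharacter defined over $F$. There are finitely many $G$-orbits in $\cN$. Each is open in the $F$-points of its geometric orbit, and carries an invariant measure that is a Radon measure on $\fg$.
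\end{enumerate}
In particular $\cN=\bigcap_t\fg_{t^+}$ under (V).
\end{numbering}

\subsection{An exponential map}
We need a form of the quasi-logarithm of \cite{BR} and \cite[Appendix C]{BKV} that respects cosets down to depth zero.

\begin{lemma}\label{lem:exp}
Let $G$ be semisimple and satisfy {\rm(V)}. There is a $G^{\rm ad}(F)$-equivariant homeomorphism $\exp:\fg_{0^+}\to G_{0^+}$ such that, for all $x$ and all $t>0$:
\begin{enumerate}
\item $\exp\fg^\flat_{x,0}=G^\flat_{x,0}$, and $\exp(X+\fg_{x,t})=\exp(X)G_{x,t}$ for $X\in\fg^\flat_{x,0}$;
\item $\exp$ induces the Moy--Prasad isomorphisms, and $\exp(X+Z)\in\exp(X)\exp(Z)G_{x,t^+}$ for $X\in\fg_{x,0^+}$, $Z\in\fg_{x,t}$;
\item $\exp$ maps $\cN$ onto $\cU_G$, preserving the dimensions of orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
The simply connected cover has degree prime to $p$. It induces bijections on the $G_{x,t}$, on $G_{0^+}$ and on unipotent elements. So we may assume that $G$ is simply connected.

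For $p$ very good, a split simply connected simple group over $\ZZ_{(p)}$ has a representation $\varrho$ whose trace form is perfect on the Lie algebra: the standard one in classical types, the adjoint one otherwise \cite[I.5]{SS}. Projecting $\varrho(g)-1$ orthogonally to the Lie algebra gives an equivariant morphism which sends $1$ to $0$ and has identity differential there. Average it over the group of diagram automorphisms in (V). By twisting, restriction of scalars and products, we get an $F$-morphism $\phi:G\to\fg$ with the same properties.

To study $\phi$ at $x$ we may take $x$ rational. Then $\phi$ extends to the model $\cG$ of \ref{tame}, since hyperspecial points are conjugate under the adjoint group. In each fiber the \'etale locus of $\phi$ is open, invariant and contains $1$. It therefore contains all unipotent elements.

An element $g\in G^\flat_{x,0}$ lies in a pro-$p$ group, so its reduction is unipotent. By Hensel's lemma and \eqref{eq:E}, for $t'>t$ the map $\phi$ induces an injection
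\[
gG_{x,t}/G_{x,t'}\longrightarrow(\phi(g)+\fg_{x,t})/\fg_{x,t'}.
\]
These finite sets have the same size. Hence $\phi:gG_{x,t}\to\phi(g)+\fg_{x,t}$ is a homeomorphism. If $X\in\fg_{x,0^+}\cap\fg_{z,0^+}$, its preimage in $G_{y,0^+}$ is locally constant in $y\in[x,z]$, by \ref{MP}(a). So $\phi:G_{0^+}\to\fg_{0^+}$ is bijective. Its inverse $\exp$ satisfies (1). Property (2) holds because the differential of $\phi$ on $G_{x,0^+}$ is the identity modulo $\pi$.

By \eqref{eq:eig}, the elements of $\exp\cN=\bigcap_tG_{t^+}$ are unipotent. Conversely, a unipotent $u$ lies in a pro-$p$ group, hence in $G_{0^+}$. The closure of the geometric orbit of $\phi(u)$ contains $0$, so $\phi(u)$ is nilpotent. The two orbits have the same dimension because $\phi$ is \'etale at $u$.
\end{proof}

If $G$ is reductive and satisfies (V), with connected center $Z$ and derived group $G'$, then $Z\times G'\to G$ has degree prime to $p$. Thus
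\begin{equation}\label{eq:prod}
G_{x,t}=Z_t\times G'_{x,t}\quad(t>0),\qquad G_{0^+}=Z_{0^+}\times G'_{0^+}.
\end{equation}

\subsection{Reduced elements}

\begin{definition}\label{def:red}
Let $\g\in G$ lie in a maximal torus $T$, with absolute root system $\Phi$ and Weyl group $W$. Let $s\ge0$. We call $\g$ \emph{$s$-separated} if $\nu(\alpha(\g)-1)>s$ implies $\alpha(\g)=1$, for all $\alpha\in\Phi$. We call it \emph{$s$-reduced} if moreover $w(\g)\in\g T(\overline F)_{s^+}$ implies $w(\g)=\g$, for all $w\in W$. Neither condition depends on $T$.
\end{definition}

\begin{lemma}\label{lem:red}
Assume {\rm(T)}. For every maximal torus $T$, every coset $aT_{s^+}\subset T$ contains an $s$-reduced element.
\end{lemma}

\begin{proof}
Let $X_a=\{\chi\in X^*(T)\mid\nu(\chi(a)-1)>s\}$ and $\Phi'=\Phi\cap X_a$. This closed, Galois-stable subsystem is the root system of a reductive $F$-subgroup. By Lemma \ref{lem:TV}, $p$ is very good for $\Phi'$. So the fundamental coweights $\omega_i$ dual to a basis $\alpha_i$ of $\Phi'$ lie in $\ZZ_{(p)}\Phi'^\vee$. Principal units form a $\ZZ_{(p)}$-module, so we can define $a'=\prod_i\omega_i(\alpha_i(a))$. This element is independent of the basis, so it lies in $T_{s^+}$. It has the same values as $a$ on $\Phi'$. Replacing $a$ by $a/a'$, we may assume that $a$ is $s$-separated.

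Let $W_a$ be the stabilizer of $aT(\overline F)_{s^+}$ in $W$. It preserves $\Phi'$ and contains the Weyl group $W'$ of $\Phi'$, which fixes $a$. We claim that $n=[W_a:W']$ is prime to $p$. Granting this, put
\[
\g=a\cdot\Big(\prod_{w\in W_a/W'}w(a)a^{-1}\Big)^{1/n}.
\]
This element of $aT_{s^+}$ is fixed by $W_a$ and killed by $\Phi'$, so it is $s$-reduced.

For the claim, take the complex group with the same root datum, and let $S$ be the annihilator of $X_a$ in its maximal torus. Then $W_a$ is the pointwise stabilizer of $S$, and $W_a/W'$ is the component group of the centralizer of $S$. Form this centralizer one element of $S$ at a time. In a connected reductive group with roots $\Psi\subset\Phi$, the component group of a semisimple centralizer embeds in the torsion of $X_*(T)/\ZZ\Psi^\vee$ \cite[II.4]{SS}. That torsion is prime to $p$, as $p$ is very good for $\Phi$ \cite[I.4]{SS}. The claim follows by induction.
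\end{proof}

\begin{lemma}\label{lem:dom}
Assume {\rm(T)}. Let $\g,\g'$ be $r$-separated, and suppose that $\g G^\g_{r^+}$ meets $\g'G^{\g'}_{r^+}$. Then $G^\g=G^{\g'}$, and $\g^{-1}\g'\in G^\g_{x,r^+}$ for all $x\in\cB(G^\g)$. In particular the two sets coincide. If moreover $\g$ is $r$-reduced and $\g'$ is conjugate to $\g$, then $\g'=\g$.
\end{lemma}

\begin{proof}
Let $\g h=\g'h'$ be a common element, with semisimple part $a=\g h_s=\g'h'_s$ over $\overline F$. By \eqref{eq:eig} and separatedness, $G^a$ lies in both $G^\g$ and $G^{\g'}$. A maximal torus $T$ of $G^a$ thus contains $\g,\g',h_s,h_s'$, and $z=\g^{-1}\g'\in T(\overline F)_{r^+}$. So $\g$ and $\g'$ are killed by the same roots, and $z$ is central in $G^\g=G^{\g'}$. It follows that $z\in T'_{r^+}$ for every maximal $F$-torus $T'$ of $G^\g$, which gives $z\in G^\g_{x,r^+}$. Finally, conjugate elements of $T$ are $W$-conjugate.
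\end{proof}

A truncated good product $\g_{\le r}$ is $r$-separated. By the last two lemmas, the domain attached to it in \cite{HK} is one of the sets $X_\g$, $\g\in\cS_r$.

\subsection{Separated elements and $\cB(G)$}

\begin{definition}
An \emph{$s$-triple} $(\g,x,h)$ consists of an $s$-separated element $\g$ of a tame maximal torus, a point $x\in\cB(H)$ and an element $h\in H^\flat_{x,s}$, where $H=G^\g$. We write $\fg=\mathfrak h\oplus\fq$, with $\fq$ the image of $\Ad\g-1$, and $\fq_{x,t}=\fq\cap\fg_{x,t}$.
\end{definition}

\begin{lemma}\label{lem:op}
For an $s$-triple, $\Ad(\g h)^{-1}-1$ is invertible on $\fq$, and its inverse maps $\fq_{x,t}$ into $\fq_{x,t-s}$ for all $t$. The valuation of its determinant depends only on $\g$.
\end{lemma}

\begin{proof}
After a tame extension, $\fq$ is the direct sum of the eigenspaces of $\Ad\g^{-1}$, compatibly with the filtration. On the eigenspace for $c\ne1$ the operator is $cA-1$, where $A=\Ad h^{-1}$ and $A^{-1}$ preserve the filtration. If $\nu(c)\ne0$, a geometric series gives the result. Otherwise $0\le\nu(c-1)\le s$, and
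\[
cA-1=(c-1)(1+B),\qquad B=c(c-1)^{-1}(A-1).
\]
The operator $B$ preserves the filtration because $h\in H_{x,s}$. It is topologically nilpotent because $h\in H_{s^+}$. So $(1+B)^{-1}=\sum(-B)^n$ preserves the filtration.
\end{proof}

Part (2) of the next lemma is a version of \cite[Lemma 2.3.4]{HK}, which goes back to \cite{KM,AS}. Put $\dpl_g(x)=\operatorname{dist}(x,gx)$, and let $\Min(g)$ be the set where this convex function is minimal. It is either the fixed set of $g$ or the union of its axes, which are parallel \cite[II.6]{BH}.

\begin{lemma}\label{lem:triple}
Assume {\rm(T)}. Let $g$ lie in a maximal torus $T$. Suppose that
\begin{enumerate}
\item $s=0$ and $x\in\Min(g)$, or
\item $s>0$ and $g\in G_{x,s}$.
\end{enumerate}
Write $g=\g h$ with $\g$ $s$-separated and $h\in T_{s^+}$. Then $(\g,x,h)$ is an $s$-triple.
\end{lemma}

\begin{proof}
Put $H=G^\g$. Its roots are the $\alpha$ with $\nu(\alpha(g)-1)>s$.

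(1) The element $g$ translates $\cA(T)$ by a vector $v$. Let $M$ be the Levi subgroup centralizing $v$. If $v\ne0$, the union of the lines parallel to an axis in $\cA(T)$ is $\cB(M)$. So in all cases $x\in\cB(M)$ and $gx=x+v$.

The image of $g$ in $M^{\rm ad}$ topologically generates a compact abelian group which fixes the image of $x$ in $\cB(M^{\rm ad})$. The prime-to-$p$ part of this group is finite, and its connected centralizer in $M$ is $H$. By Prasad--Yu \cite{PY}, the fixed set in the building of a finite group of automorphisms of order prime to $p$ is the building of the connected fixed group. Hence $x\in\cB(H)$. The central element $\g$ of $H$ translates $\cB(H)$ by $v$, so $hx=x$. Now use \ref{MP}(d).

(2) By \eqref{eq:eig}, $g$ and $\g$ lie in $T_s$. The roots of $H$ are therefore those in the kernel of a homomorphism from $\ZZ\Phi$ to a group of exponent $p$. As $p$ is good, they form a Levi subsystem. Work over a tame Galois splitting field $E$ of $T$. Choose a cocharacter with centralizer $H$, and let $N^i$ be generated by the root groups of weight at least $i\ge1$. Then $N^i/N^{i+1}\cong\fg(i)$ as $H$-modules, compatibly with the filtrations at points of $\cB(H,E)$.

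Write $x=ny$ with $n\in N^1$ and $y\in\cB(H,E)$. Since $g\cdot(g^{-1}n^{-1}gn)\in G(E)_{y,s}$, the Iwahori decomposition puts both factors in $G(E)_{y,s}$. As $\g\in T_s$ is central in $H$, it follows that $(\g,y,h)$ is an $s$-triple over $E$.

Suppose that $n\in N^i$, with image $Y\in\fg(i)$. Then $Y-\Ad(g^{-1})Y\in\fg(E)_{y,s}$, so $Y\in\fg(E)_{y,0}$ by Lemma \ref{lem:op}. Multiplying $n$ on the right by an element that fixes $y$, we arrange that $n\in N^{i+1}$. Eventually $n=1$ and $x=y$. Galois descent finishes the proof.
\end{proof}

\section{\bf Descents}\label{sec:desc}

\subsection{Descent by displacement}
Here $G$ is arbitrary.

\begin{proposition}\label{prop:disp}
Every $\ve_{g,x}$ reduces to measures $\ve_{g',x'}$ such that $x'\in\Min(g'')$ for all $g''\in g'G_{x',r^+}$.
\end{proposition}

\begin{proof}
The group $G_{x,r^+}$ fixes a neighborhood of $x$, and $\dpl_g$ is convex. So the condition $x\in\Min(g)$ depends only on $gG_{x,r^+}$. Suppose that it fails, and let $y$ be the midpoint of $[x,gx]$. By \ref{MP}(c), $\ve_x\ve_{gx}=\ve_x\ve_y\ve_{gx}$, where we omit convolution signs. By \eqref{eq:rot},
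\[
\delta_g\ve_x\approx\ve_x\delta_g\ve_x=\ve_x\ve_{gx}\delta_g=(\ve_x\ve_y)(\delta_g\ve_x)\approx\delta_g\ve_x\ve_y .
\]
This is an average of measures $\ve_{g',y}$ with $g'\in gG_{x,r^+}$. The triangle inequality through $g'x=gx$ gives $\dpl_{g'}(y)\le\dpl_g(x)$. Equality would make the segments $g'^n[x,g'x]$ into an axis, which is impossible since $x\notin\Min(g')$.

Let $y'$ minimize $\dpl_{g'}$ on the closure $\bar\sigma$ of the cell of $y$. Then $\ve_{g',y}$ is an average of measures $\ve_{g'a,y'}$ with $a\in G_{y,r^+}$, and
\[
\dpl_{g'a}(y')=\min_{\bar\sigma}\dpl_{g'}<\dpl_g(x).
\]
The numbers $\min_{\bar\sigma}\dpl_{g'}$, for all $\sigma$ and $g'$, take finitely many values below any bound. Indeed, up to conjugacy there are finitely many $\sigma$, the bound confines $g'$ to a compact set, and the pointwise stabilizer of $\bar\sigma$ is open. So the process stops.
\end{proof}

\subsection{Nilpotent cosets}

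\begin{lemma}\label{lem:slice}
In the setting of {\rm(N1)}, let $X\in\fg(2)$ for some cocharacter $\lambda$. Suppose that $\fg=[X,\fg]\oplus\fs$ with $\fs\subset\fg(\le0)$ graded. Then the orbit of any nilpotent element of $X+\fs$ other than $X$ has larger dimension than that of $X$.
\end{lemma}

\begin{proof}
For such an element $X'$, the nonconstant curve $c\mapsto c^2\Ad\lambda(c^{-1})X'$ lies in $X+\fs$ and in the orbit of $X'$. It tends to $X$ as $c\to0$. So $X$ is in the closure of that orbit. The two orbits differ, because $X$ is isolated in the intersection of its own orbit with $X+\fs$, by (N1).
\end{proof}

Let $G$ be semisimple and satisfy (V), and fix $x$. Put $V_t=\fg_{x,t}/\fg_{x,t^+}$, and let $V_t^\flat$ be the image of $\fg^\flat_{x,t}$. A coset $e\in V_t^\flat$ is \emph{adapted} to a nilpotent element $X\in e$ if the nilpotent elements of $e$ whose orbits have dimension at most that of $X$ form a single $G_{x,0^+}$-orbit.

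\begin{proposition}\label{prop:graded}
Let $s,t\in\RR$. There is a function $\rho:V_s^\flat\to\ZZ_{\ge0}$ with the following property. For each $e\in V^\flat_s$ there are a maximal split torus $S$ whose apartment contains $x$, and $\lambda\in X_*(S)\otimes\QQ$ with integral weights on $\fg$, such that:
\begin{enumerate}
\item $e\in V_s(2)$ and $V_{s+t}(\ge1)\subset[e,V_t]$;
\item the $e'\in V_s^\flat\cap(e+V_s(\le1))$ with $\rho(e')\le\rho(e)$ form one orbit of a $p$-subgroup of $G_{x,0}/G_{x,0^+}$;
\item $e$ is adapted to some nilpotent element.
\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{cells} we may take $x,s,t$ rational. Choose $m$ as in \ref{tame}, with $ms,mt\in\ZZ$. Let $\cG$ be the model of $G^{\rm ad}$, and $\sG$ its special fiber. This is an adjoint $k$-group with the same absolute root system as $G$. By \eqref{eq:E},
\[
\sg=\Lie\sG=\bigoplus_{j\in\ZZ/m}V_{j/m}
\]
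is a graded Lie algebra. (For $p\nmid m$ this is the description in \cite{RY}.) If $X\in\fg^\flat_{x,s}$, then $\ad(\pi^{-ms}X)$ is topologically nilpotent. So every $e\in V_s^\flat$ is nilpotent in $\sg$. Let $\rho(e)$ be the dimension of its $\sG$-orbit. For $e=0$ take $\lambda=0$. Assume now that $e\ne0$.

\smallskip
\emph{Step 1: $\mu_m$ acts on $\sG$.} Choose an $\cO_E$-basis of $\Lie\cG$ of the form $\pi^{-j_a}X_a$, with $X_a\in\fg$. The adjoint representation embeds $\cG$ as a closed flat subgroup of $SL(\Lie\cG)$. Its matrix coefficients $c_{ab}$ lie in $\pi^{j_a-j_b}F[G^{\rm ad}]$. So the ideal of $\cG$ is homogeneous for the $\ZZ/m$-grading with $\deg\pi=1$ and $\deg c_{ab}=j_a-j_b$. The same then holds for the ideal of $\sG$. This says that the action of the group scheme $\mu_m$ on $\sg$ normalizes $\sG\subset SL(\sg)$.

\smallskip
\emph{Step 2: an invariant associated cocharacter.} Let $\mathsf R$ be the unipotent radical of the centralizer of $e$, and let $\lambda_0$ be associated with $e$ over $\bar k$. By (N2), $\mathsf B=\lambda_0(\mathbb G_m)\mathsf R$ does not depend on $\lambda_0$. So it is defined over $k$.

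The scheme-theoretic stabilizer $\mathsf N$ in $\operatorname{Aut}(\sG)$ of the line through $e$ is smooth. Indeed, its open subgroup $\mathsf N\cap\sG$ is an extension of $\mathbb G_m$ by the smooth centralizer of $e$. We may therefore check on $\bar k$-points, using (N2), that $\mathsf N$ normalizes $\mathsf B$ and $\mathsf R$ and acts trivially on $\mathsf B/\mathsf R$.

Since $e$ is homogeneous, $\mu_m$ maps to $\mathsf N$. As $\mu_m$ is linearly reductive, $\mathsf B^{\mu_m}$ is smooth with Lie algebra $(\Lie\mathsf B)^{\mu_m}$ \cite[A.8.10]{CGP}, and this Lie algebra maps onto $\Lie(\mathsf B/\mathsf R)$. So a maximal $k$-torus of $\mathsf B^{\mu_m}$ is a maximal torus of $\mathsf B$. It has exactly one cocharacter $\lambda$ associated with $e$. By uniqueness, $\lambda$ is defined over $k$.

\smallskip
\emph{Step 3: lifting.} The reductive quotient $\sG_x$ of $G_{x,0}$ acts on each $V_{j/m}$. This gives a homomorphism $\sG_x\to\sG^{\mu_m}$. Both groups are smooth with Lie algebra $V_0$, so it is an isogeny onto the identity component. A multiple of $\lambda$ thus comes from a maximal $k$-split torus of $\sG_x$. That torus is the reduction of a torus $S$ as in the statement. Now (1) follows from (N2).

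\smallskip
\emph{Step 4: slices.} Choose a complement $\mathsf s\subset\sg(\le0)$ of $[e,\sg]$ that is homogeneous for both gradings. Let $\mathsf U\subset\sG_x$ be the unipotent subgroup with Lie algebra $V_0(<0)$. It preserves $e+V_s(\le1)$. For $Y\in V_0(-i)$ with $i\ge1$, some element of $\mathsf U(k)$ acts by $1+\ad Y$ plus operators that lower weights by more than $i$. Going down through the weights, we see that every element of $e+V_s(\le1)$ is $\mathsf U(k)$-conjugate into $e+\mathsf s$. By Lemma \ref{lem:slice}, the set in (2) is the $\mathsf U(k)$-orbit of $e$.

For (3), choose $X\in e\cap\fg(2)$. Let $\fs\subset\fg(\le0)$ be the $F$-span of $\lambda$-homogeneous lifts of a bihomogeneous basis of $\mathsf s$. For all $a$,
\[
\fg_{x,a}=[X,\fg_{x,a-s}]+(\fs\cap\fg_{x,a})+\fg_{x,a^+}.
\]
Successive conjugations by $G_{x,a-s}$, for $a>s$, show that every element of $e$ is $G_{x,0^+}$-conjugate into $X+\fs$. Also $\fg=[X,\fg]+\fs$. This sum is direct, because $\dim\fs(i)=\dim\fg(i)-\dim\fg(i-2)$ for $i\le0$ by (N2). Apply Lemma \ref{lem:slice} over $\overline F$.
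\end{proof}

\subsection{Descent by depth}
Call $\ve_{X,x}$ \emph{balanced} if $d(x,X)\ge\min(d(X),r)$. Define balanced $\ve_{g,x}$, for $g\in G^\flat_{x,0}$, in the same way. By \ref{MP}(a), the support of a balanced $\ve_{X,x}$ either lies in $\fg^\flat_{x,r}$ or misses $\fg_{r^+}$. The same holds on the group.

\begin{proposition}\label{prop:depth}
Assume {\rm(V)}.
\begin{enumerate}
\item If $G$ is semisimple, every $\ve_{X,x}$ reduces to balanced measures.
\item Every $\ve_{g,x}$ with $g\in G^\flat_{x,0}$ reduces to balanced measures.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $s=d(x,X)<\min(d(X),r)$. Apply Proposition \ref{prop:graded} to the image $e\in V_s^\flat$ of $X$, with $t=r-s>0$. Let $y=x+\eta\lambda$ with $\eta>0$ small; this raises the depth of a vector of weight $i$ by $i\eta$. Then $d(y,X)>s$ and $\fg_{y,r^+}/\fg_{x,r^+}=V_r(\ge1)$. Conjugation by $G_{x,t}$ moves $X+\fg_{x,r^+}$ by any element of $[e,V_t]$. So all the $\fg_{x,r^+}$-cosets in $X+\fg_{y,r^+}$ are conjugate, and $\ve_{X,x}\approx\ve_{X,y}$.

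Let $y'$ maximize $d(\cdot,X)$ on the closure $\bar\sigma$ of the cell of $y$. Then $\ve_{X,y}$ is an average of measures $\ve_{X',y'}$ with $X'\in X+\fg_{y',r}$. For each of them, either $d(y',X')\ge r$, or $d(y',X')=\max_{\bar\sigma}d(\cdot,X)>s$. These maxima take finitely many values modulo $\ZZ$. Indeed, there are finitely many $\sigma$ up to conjugacy, $(\fg\setminus\{0\})/\varpi^\ZZ$ is compact, and $d(\cdot,X)|_{\bar\sigma}$ is locally constant in $X\ne0$. So the process stops.

(2) Write $g=z\exp X$ as in \eqref{eq:prod}. All measures occurring in the reduction of $\ve_{X,x}$ are supported in $\fg'_{0^+}$. So Lemma \ref{lem:exp} transports the reduction to $zG'_{0^+}$. Multiplication by $z$ preserves balanced measures, since it replaces both depths by their minimum with $d(z)$.
\end{proof}

\subsection{Descent via induction}
Assume (T). Let $\g$ be $s$-separated, with $0\le s\le r$, and put $H=G^\g$. By Lemma \ref{lem:op}, the conjugation map $G\times\g H_{s^+}\to G$ is a submersion. So for $f\in C_c^\infty(H_{s^+},\Lambda)$, viewed as a measure, and for an open pro-$p$ subgroup $K\subset G$, the measure
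\[
i_\g(f)=\Av_K(\delta_\g*f)
\]
belongs to $\cH$. For $f\ge0$ its $\approx$-class does not depend on $K$, as one sees by passing to a common open subgroup. Hence $f\approx f'$ on $H$ implies $i_\g(f)\approx i_\g(f')$ on $G$.

\begin{lemma}\label{lem:ind}
For an $s$-triple with $s\le r$, we have $i_\g(\ve^H_{h,x})\approx\ve^G_{\g h,x}$.
\end{lemma}

\begin{proof}
Take $K=G_{x,0^+}$ and $\mu=\delta_\g*\ve^H_{h,x}$. Let $t>r$ and $J=H_{x,t}G_{x,t^+}$. The group $K$ acts trivially on $G_{x,t}/G_{x,t^+}$, so it normalizes $J$. Every coset in $G_{x,t}/J$ contains $\exp Z$ for some $Z\in\fq_{x,t}$; here $\exp$ is the exponential of the derived group.

Let $g\in\g hH_{x,r^+}$. By Lemma \ref{lem:op}, there is $Y\in\fq_{x,t-s}\subset\fq_{x,0^+}$ with $\Ad(g^{-1})Y=Y+Z$. For $a=\exp Y\in K$, Lemma \ref{lem:exp}(2) gives
\[
a(gJ)a^{-1}=g\exp(Y+Z)a^{-1}J=g\exp(Z)J.
\]
Thus $\Av_K(\delta_g*\ve_{G_{x,t}})=\Av_K(\delta_g*\ve_J)$. Integrating against $\mu$, we get
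\[
\Av_K(\mu*\ve_{G_{x,t}})=\Av_K(\mu*\ve_{G_{x,t^+}}).
\]
So the left side is independent of $t>r$. It equals $\Av_K\ve^G_{\g h,x}$ for $t$ near $r$, and it tends to $\Av_K\mu$ as $t\to\infty$.
\end{proof}

\begin{theorem}\label{thm:span}
Assume {\rm(T)}. Every $\ve_{g,x}$ reduces to measures $\ve_{\g h,y}$, where $(\g,y,h)$ is an $r$-triple and $\g\in\cS_r$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:disp} and the density of semisimple elements, we may assume that $g$ is semisimple and $x\in\Min(g)$. By Lemmas \ref{lem:red} and \ref{lem:triple}(1), $\ve_{g,x}$ then comes from a $0$-triple.

Let $(\g,x,h)$ be an $s$-triple with $s\le r$, and $H=G^\g$. By Proposition \ref{prop:depth}, $\ve^H_{h,x}$ reduces to balanced measures. They are supported in $H_{s^+}$, so they again give $s$-triples. By Lemma \ref{lem:ind} we may therefore assume that $\ve^H_{h,x}$ is balanced. If $d(h)>r$, we have an $r$-triple.

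Otherwise $h\in H_{x,s'}\setminus H_{s'^+}$ with $s<s'\le r$. This holds throughout $hH_{x,r^+}$, so we may take $h$ in a maximal torus $T$ of $H$. By Lemmas \ref{lem:red} and \ref{lem:triple}(2) for $H$, we can write $h=\g'h'$, where $\g'\in T_{s'}$ and $(\g',x,h')$ is an $s'$-triple of $H$. Since $s'>s$, the element $\g\g'$ is $s'$-separated in $G$, and $G^{\g\g'}=H^{\g'}$. So $(\g\g',x,h')$ is an $s'$-triple of $G$ giving the same measure.

The number $s'$ is a jump in the filtration of a maximal torus. These tori split over extensions of bounded degree, so the jumps form a discrete set. We thus reach $r$-triples after finitely many steps. By Lemmas \ref{lem:red} and \ref{lem:dom}, after conjugating and moving a central factor from $\g$ to $h$, we may take $\g\in\cS_r$.
\end{proof}

\section{\bf Jordan Decomposition of $\bH_{r^+}$}\label{sec:JD}

\subsection{The nilpotent part}
Let $G$ be semisimple and satisfy (V). In this subsection the depth varies. Let $D_r\subset\bC_G(\fg)$ be spanned by all the functions $\one_{X+\fg_{x,r^+}}$, and $M_r$ by those with $X\in\fg^\flat_{x,r}$. The module $M_r$ is finitely generated, since there are finitely many orbits of cells. By Proposition \ref{prop:depth}, $M_r=\one_{\fg_{r^+}}D_r$. For $a\le b$ we have $D_a\subset D_b$. So multiplication by $\one_{\fg_{b^+}}$ gives maps
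\[
\tau_{a,b}:M_a\to M_b,\qquad\tau_{b,c}\tau_{a,b}=\tau_{a,c}.
\]

\begin{proposition}\label{prop:nilp}
Restriction $M_r\to\bC_G(\cN)$ is an isomorphism.
\end{proposition}

\begin{proof}
We first show that every $\tau_{a,b}$ is surjective. As in \S\ref{sub:coc}, $D_a=D_b$ for $b$ slightly larger than $a$, and then $\tau_{a,b}$ is surjective.

Now fix $b>0$, a point $x$ and $e\in V_b^\flat$. Take $\lambda$ as in Proposition \ref{prop:graded}. For small $\eta>0$,
\[
\fg_{x-\eta\lambda,(b-2\eta)^+}/\fg_{x,b^+}=V_b(\le1).
\]
So the characteristic function $\varphi_e$ of $e+V_b(\le1)$ has its class in $D_{b-2\eta}$. (Up to Fourier transform, such functions are the graded Gelfand--Graev characters of \cite{CO}.) By Proposition \ref{prop:graded}(2),
\[
\one_{\fg_{b^+}}\varphi_e\in p^n\one_e+\sum_{\rho(e')>\rho(e)}\Lambda\,\one_{e'}
\]
in $M_b$, for some $n$. By descending induction on $\rho$, each $\one_e$ is in the image of $\tau_{a,b}$ for all $a<b$ close to $b$. Since $M_b$ is finitely generated, $\tau_{a,b}$ is surjective for such $a$.

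Fix $a$, and suppose that some $\tau_{a,b}$ is not surjective. Let $c$ be the infimum of these $b$. The second observation shows that $\tau_{a,c}$ is surjective. The first then shows that $\tau_{a,b}$ is surjective for $b$ slightly larger than $c$, a contradiction.

Dilation by $\varpi^n$ gives $M_r\cong M_{r+n}$. A surjective endomorphism of a finitely generated $\Lambda$-module is injective. So $\tau_{r,r+n}$ is bijective for every integer $n\ge0$.

If $f\in M_r$ restricts to $0$, it is represented by a function whose compact support misses $\cN=\bigcap_n\fg_{(r+n)^+}$. Hence $\tau_{r,r+n}f=0$ for large $n$, and $f=0$. Finally, any element of $C_c^\infty(\cN,\Lambda)$ extends to a function whose class is in some $D_{r+n}$. Its class therefore comes from $M_{r+n}$, and so from $M_r$.
\end{proof}

\begin{lemma}\label{lem:adapt}
For every $X\in\cN$ there is a point $x$ such that $X\in\fg_{x,r}$ and $X+\fg_{x,r^+}$ is adapted to $X$.
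\end{lemma}

\begin{proof}
Fix a point $y$ and an element $X_O$ of each nilpotent orbit $O$. By (N1) and (N3), there is an integer $n\ge0$ such that, for every $O$, the coset $X_O+\fg_{y,(r+n)^+}$ meets no other nilpotent orbit of dimension at most $\dim O$.

Reduce this coset to balanced ones at depth $r+n$. One of these meets $O$, so it lies in some $V^\flat_{r+n}$. By Proposition \ref{prop:graded}(3), it is adapted to an element of an orbit $O'$ with $\dim O'\le\dim O$. The orbit $O'$ meets the original coset, so $O'=O$. This proves the lemma at depth $r+n$. Now multiply by $\varpi^{-n}$.
\end{proof}

\subsection{Unipotent classes of centralizers}
Let $C$ be a reductive group whose identity component $H$ satisfies (V). Let $\bH^{C,\flat}_{r^+}\subset\bC_C(H_{r^+})$ be spanned by the $\ve^H_{h,x}$ with $h\in H^\flat_{x,r}$. For $u=\exp X\in\cU_H$, choose $x_u\in\cB(H)$ above a point given by Lemma \ref{lem:adapt} for the derived group $H'$.

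\begin{proposition}\label{prop:unip}
Restriction $\bH^{C,\flat}_{r^+}\to\bC_C(\cU_H)$ is an isomorphism. The elements $\ve^H_{u,x_u}$, for $u$ in a set of representatives of the $C$-classes in $\cU_H$, form a basis.
\end{proposition}

\begin{proof}
By \eqref{eq:prod} and Lemma \ref{lem:exp}, the span of the $\ve^H_{h,x}$ in $\bC_{H'}(H_{r^+})$ is $\one_{Z_{r^+}}\otimes M_r$. By Proposition \ref{prop:nilp}, it is complementary to the kernel of the restriction onto $\bC_{H'}(\cU_H)$. Both summands are $C$-stable. Taking $C$-coinvariants proves the first assertion.

Filter $\cU_H$ by the dimension of the classes. Each stratum is a finite union of $C$-classes $O$, which are open in it. The module $\bC_C(O)$ is generated by the characteristic function of any one orbit of an open pro-$p$ subgroup: such functions span, and any two have the same class up to a power of $p$. By the choice of $x_u$, the function $\one_{uH_{x_u,r^+}}$ restricts to such a generator on the class of $u$. It vanishes on all other classes of equal or smaller dimension. Hence these functions generate $\bC_C(\cU_H)$.

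The group $ZH'$ has finite index in $C$. So by (N3) and averaging, each class $O$ carries a $C$-invariant measure that is Radon on $\cU_H$. These measures pair with our generators by a triangular matrix with positive diagonal. The generators are therefore independent.
\end{proof}

This yields DeBacker's homogeneity statement \cite{De2} for distributions supported on $G_{r^+}$ under (V) alone.

\begin{corollary}
Assume {\rm(V)}. A complex invariant distribution supported on $G_{r^+}$ agrees on $\cH_{r^+}$ with a unique combination of unipotent orbital integrals.
\end{corollary}

\begin{proof}
If a coset produced by Proposition \ref{prop:disp} meets $G_{r^+}$, it lies in some $G^\flat_{x,0}$, by \ref{MP}(d). So Proposition \ref{prop:depth} gives $\one_{G_{r^+}}\bH_{r^+}=\bH^{G,\flat}_{r^+}$. Apply Proposition \ref{prop:unip}.
\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{thm:JD}
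Assume {\rm(T)} and let $r\ge0$.
\begin{enumerate}
\item The sets $X_\g$, $\g\in\cS_r$, are open and partition $G$. The set $Y_r$ is closed.
\item $\bH_{r^+}=\bigoplus_{\g\in\cS_r}\bigl(\bH_{r^+}\cap\bC_G(X_\g)\bigr)$, and $i_\g$ maps $\bH^{C_G(\g),\flat}_{r^+}$ isomorphically onto the summand of $\g$.
\item This summand has the basis $\one_{\g uG_{x_u,r^+}}$, where $u$ represents the unipotent classes of $C_G(\g)$. These functions are supported in $X_\g$.
\item Restriction $\bH_{r^+}\to\bC_G(Y_r)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
The $X_\g$ are images of submersions, so they are open. They are disjoint by Lemma \ref{lem:dom}. By Lemma \ref{lem:ind}, the measure of an $r$-triple $(\g,x,h)$ is supported in $X_\g$. Equivalent measures meet the same classes, so Theorem \ref{thm:span} shows that the $X_\g$ cover $G$. It also gives the direct sum in (2), and shows that $i_\g$ maps $\bH^{C_G(\g),\flat}_{r^+}$ onto the summand of $\g$.

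Put $C=C_G(\g)$ and $H=G^\g$. The component group of $C$ has order prime to $p$ \cite[II.4]{SS}, so its unipotent elements lie in $H$. By Lemma \ref{lem:dom}, the continuous open map $G\times^C\g H_{r^+}\to X_\g$ is bijective. It is thus a homeomorphism, and it carries the closed subset $G\times^C\g\,\cU_H$ to $Y_\g$. This proves (1).

The groups $G$ and $C$ are unimodular and locally pro-$p$. So integration along the fibers gives isomorphisms
\[
\bC_C(H_{r^+})\xrightarrow{\ \sim\ }\bC_G(X_\g),\qquad \bC_C(\cU_H)\xrightarrow{\ \sim\ }\bC_G(Y_\g),
\]
which commute with restriction. By Lemma \ref{lem:op}, the Jacobian of the conjugation map has constant absolute value. The first isomorphism is therefore $i_\g$ up to a power of $p$. The remaining assertions follow from Proposition \ref{prop:unip} and Lemma \ref{lem:ind}.
\end{proof}

The valuations of the eigenvalues of $\Ad$ are constant on $X_\g$. Hence $\bH^\rig_{r^+}$ is the sum of the summands for which $\g$ is compact modulo the center.

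\subsection{Application to invariant distributions}

\begin{theorem}\label{thm:dist}
Assume {\rm(T)}. Let $\Theta$ be an invariant distribution with values in a $\Lambda$-module. There is a unique invariant distribution $\Theta_r$ supported on $Y_r$ that agrees with $\Theta$ on $\cH_{r^+}$. It vanishes on each $X_\g$ on which $\Theta$ vanishes.

The orbital integrals $O_{\g u}$, for $\g\in\cS_r$ and $u$ representing the unipotent classes of $C_G(\g)$, converge. If $\Theta$ is complex, then $\Theta_r$ is a unique locally finite combination of them.
\end{theorem}

\begin{proof}
The first part is dual to Theorem \ref{thm:JD}(2) and (4). By the proof of Proposition \ref{prop:unip}, the invariant measures of the $C$-classes in $\cU_H$ form a basis of the complex linear forms on $\bC_C(\cU_H)$. The measure of the class of $u$ induces an invariant Radon measure on the closed set $Y_\g\cong G\times^C\cU_H$. It is carried by the class of $\g u$, so it is $O_{\g u}$.
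\end{proof}

\section{\bf Freeness of the Cocenter}\label{sec:free}

In this section $F$ and $G$ are arbitrary.

\subsection{Characteristic zero}

\begin{lemma}[cf.\ \cite{Vi}]\label{lem:zero}
If $F$ has characteristic zero, then $\bH$ is torsion-free.
\end{lemma}

\begin{proof}
Let $\chi:G\to F^N$ be the characteristic polynomial in a faithful representation. A fiber $\chi^{-1}(c)$ consists of finitely many locally closed classes, say $n$. As in the proof of Proposition \ref{prop:unip}, $\bC_G(\chi^{-1}(c))$ is generated by $n$ elements. The $n$ orbital integrals converge \cite{Rao} and are independent. So this module is free.

A torsion class $f$ thus restricts to zero on every fiber. For each $c$, it is then represented by a function whose support misses $\chi^{-1}(c)$. So $\one_{\chi^{-1}(U)}f=0$ for some compact open neighborhood $U$ of $c$. Finitely many of the sets $\chi^{-1}(U)$ cover the support of a fixed representative, so $f=0$.
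\end{proof}

\subsection{Commutators at bounded level}\label{sub:level}
Let $r$ be rational. By \cite[Theorem 1.6 and \S1.7]{BKV}, there is an idempotent $z_r$ of the Bernstein center with the following properties. It fixes every $\ve_x$. For each $f$ one has $z_rf=E*f$, where $E$ is a finite integral combination of the $\ve_x$. Hence $z_r$ preserves $\cH$, and $z_r\cH=\cH_{r^+}$. So $\cH_{r^+}$ is a direct factor of the ring $\cH$, and $\bH_{r^+}$ is a direct summand of $\bH$. By \S\ref{sub:coc}, this holds for all real $r\ge0$.

Fix a special vertex $o$. Let $K_n\subset K=G_{o,0}$ be the kernel of reduction modulo $\varpi^n$ in the parahoric group scheme, and put $A_n=\ve_{K_n}\cH\ve_{K_n}$. Let $\breve F$ be the completed maximal unramified extension of $F$, and $L$ the minimal splitting field of $G_{\breve F}$. Let $\ell$ be the valuation of the different of $L/\breve F$, rounded up to an integer.

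\begin{lemma}\label{lem:level}
Let $n>\ell$ and $m=n+\ell+2$. Then $A_n\cap[\cH,\cH]\subset[A_m,A_m]$.
\end{lemma}

\begin{proof}
We first check that $G_{o,n+\ell}\subset K_n\subset G_{o,n}$. Over $\breve F$, the groups $K_n$ and $G_{o,n}$ are products of the same root subgroups with subgroups of a maximal torus $T$ \cite{KP}. For $K_n$ this is the congruence subgroup $T^c_n$ of the connected N\'eron model. For $G_{o,n}$ it is the intersection of the parahoric subgroup of $T$ with $T(L)_n$. The inclusion $T\to\Res_{L/\breve F}T_L$ and the norm $N$ extend to N\'eron models, so
\[
N(T(L)_n)\subset T_n^c\subset T(L)_n.
\]
Choose $c\in L$ of trace $1$ with $\nu(c)\ge-\ell$. Let $t\in T(\breve F)\cap T(L)_a$ with $a\ge n+\ell$. Write $t=\prod\lambda_i(1+b_i)$ in a basis of cocharacters. Then $t'=\prod\lambda_i(1+cb_i)$ lies in $T(L)_{a-\ell}$, and $N(t')\equiv t$ modulo $T(L)_{2(a-\ell)}$. Since $2(a-\ell)\ge a+1$, iteration gives $t\in N(T(L)_n)$. This proves the two inclusions.

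Take $r=n+\ell$, $B=\cH_{r^+}$ and $\iota=z_r\ve_{K_m}$. Then $A_n\subset\iota B\iota\subset A_m$. For $x$ in a closed alcove containing $o$ we have $K_m\subset G_{o,r+2}\subset G_{x,r^+}$. So $B=B\iota B$. The ring $B$ is an increasing union of unital rings in which $\iota$ is a full idempotent. By Morita invariance, $\iota B\iota\to B$ induces an isomorphism of cocenters. An element of $A_n\cap[\cH,\cH]$ lies in $z_r[\cH,\cH]=[B,B]$, hence in $[\iota B\iota,\iota B\iota]$.
\end{proof}

\subsection{Close fields}
Let $F$ have characteristic $p$, and let $m\ge1$. We use Ganapathy's extension \cite[Theorem 4.1]{Ga} of Kazhdan's isomorphism \cite{Kaz2}. For any field $F'$ of characteristic zero that is sufficiently close to $F$, it gives a connected reductive $F'$-group $G'$ and a bijection
\[
K_m\backslash G/K_m\longrightarrow K'_m\backslash G'/K'_m
\]
that preserves the structure constants of the Hecke algebras. These constants are integers, so we get an isomorphism $A_m\cong A'_m$ over $\Lambda$; see also \cite{LH}.

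On $K/K_m$ the bijection comes from an isomorphism of parahoric group schemes modulo $\varpi^m$. So it sends $\ve_{K_n}$ to $\ve_{K'_n}$ for $n\le m$. The splitting fields of $G$ and $G'$ correspond under Deligne's isomorphism, which preserves ramification filtrations. So $\ell$ is the same for both groups.

\begin{theorem}\label{thm:free}
For every $F$ and $G$, the module $\bH$ is free, and each $\bH_{r^+}$ is a free direct summand.
\end{theorem}

\begin{proof}
We first show that $\bH$ is torsion-free. By Lemma \ref{lem:zero} we may assume that $F$ has characteristic $p$. Suppose that $af\in[\cH,\cH]$ for an integer $a\ne0$. Choose $n>\ell$ with $f\in A_n$ and $af\in[A_n,A_n]$. Transfer to characteristic zero at level $m=n+\ell+2$. The image $f'\in A'_n$ of $f$ has torsion class, so $f'\in[\cH',\cH']$ by Lemma \ref{lem:zero}. By Lemma \ref{lem:level} for $G'$, we get $f'\in[A'_m,A'_m]$. Hence $f\in[A_m,A_m]$.

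For $D\ge0$ let $G(D)=\{g\mid\min\dpl_g=D\}$. With $g$, this set contains $gG_{x,0^+}$ for $x\in\Min(g)$. So these invariant sets are open, and they partition $G$. By Proposition \ref{prop:disp},
\[
\bH_{r^+}=\bigoplus_D\one_{G(D)}\bH_{r^+},
\]
and the summand of $D$ is spanned by measures $\ve_{g,x}$ with $\dpl_g(x)=D$. Up to conjugacy there are finitely many of these. (This is a coarse form of the Newton decomposition of \cite{He1}.) Each summand is thus finitely generated and torsion-free, so $\bH_{r^+}$ is free.

By \S\ref{sub:level}, $\bH_{n^+}$ has a complement in $\bH_{(n+1)^+}$. This complement is free, since $\Lambda$ is a principal ideal domain. Therefore $\bH=\bigcup_n\bH_{n^+}$ is free.
\end{proof}

\section{\bf Examples}\label{sec:ex}

\subsection{Groups with a wild torus}

\begin{proposition}\label{prop:wild}
Suppose that {\rm(T)} fails. For all large $r$, the module $\bH^\rig_{r^+}$ is not contained in the span of the functions supported on sets ${}^G(\g G^\g_{r^+})$ with $\g$ in a tame maximal torus.
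\end{proposition}

\begin{proof}
Let $t$ be a compact regular element of a maximal torus $T$ that is not tame. Let $r\ge\nu(\alpha(t)-1)$ for all roots $\alpha$. Suppose that $t=\g h$, with $\g$ as in the statement and $h\in G^\g_{r^+}$. A maximal torus of $G^\g$ containing $h$ contains $t$, so it is $T$. By \eqref{eq:eig}, a root of $G^\g$ would satisfy $\nu(\alpha(t)-1)>r$. Hence $G^\g=T$, which contradicts the tameness of $G^\g$.

So the orbital integral $O_t$ vanishes on the span in question. But $O_t(\ve_{t,x})>0$, and the class of $\ve_{t,x}$ lies in $\bH^\rig_{r^+}$ when $t$ fixes $x$.
\end{proof}

\subsection{The $GL_p$ case}
Allowing wild elements $\g$ does not repair the decomposition. Let $G=GL_p(F)$ and $T=E^\times$, where $E/F$ is separable and totally ramified of degree $p$. Let $t\in\cO_E^\times\setminus F$, and let $r=m-\frac1p$ for a large integer $m$. Then $T_{r^+}=1+\varpi^m\cO_E$. The only set ${}^G(\g G^\g_{r^+})$ that meets $X={}^G(tT_{r^+})$ is $X$ itself. A decomposition along these sets would therefore put the class of $f=\one_X\ve_{t,x}$ in $\bH_{r^+}$, where $tx=x$.

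Push measures forward by the determinant; this factors through $\bH$. The image of any element of $\cH_{r^+}$ is invariant under $1+\varpi^m\cO$. The image of $f$ has positive mass. It is supported in a single coset of $1+\varpi^{m+1}\cO$, because $\operatorname{Tr}_{E/F}\cO_E\subset\varpi\cO$. This is a contradiction.

\subsection{The $SL_2$ and $PGL_2$ cases in depth zero}
Let $q=|k|$ be odd and $r=0$. For these two groups, the compact $0$-reduced elements are those of finite order prime to $p$.

In $SL_2$ there are two central elements, with five unipotent classes each. There are $\frac{q-3}2$ regular classes in the split torus, and $\frac{q-1}2$ in each of the two unramified elliptic tori. So $\bH^\rig_{0^+}$ is free of rank $\frac{3q+15}2$.

In $PGL_2$ the identity contributes two unipotent classes. There are $\frac{q-1}2$ other split classes, $\frac{q+1}2$ unramified elliptic classes, and one involution in each of the two ramified tori. So $\bH^\rig_{0^+}$ is free of rank $q+4$.

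\end{document}
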